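\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thA}{\bf Theorem A}
\newtheorem*{thB}{\bf Theorem B}
\newtheorem*{thC}{\bf Theorem C}
\newtheorem*{thD}{\bf Theorem D}
\newtheorem*{thE}{\bf Theorem E}
\newtheorem*{thF}{\bf Theorem F}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\db}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mo}{\operatorname{MO}}

\begin{document}

\title[Hankel operators for arbitrary subharmonic weights]
{Hankel operators for arbitrary subharmonic weights\\ and a
conformally invariant Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

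\begin{abstract}
Hankel operators with anti-holomorphic symbols are considered on the
Fock or Bergman space defined by an arbitrary $C^2$ subharmonic
weight on an arbitrary planar domain. The main theorem states that
such an operator is bounded if and only if its symbol is a Bloch
function for a weighted version of the logarithmic capacity metric.
The two norms are comparable with absolute constants. The proof rests
on a Hardy inequality for this metric, valid for all weights and all
domains. Compact Hankel operators and those in the Schatten classes
$\cS_p$, $p\ge2$, are described in the same generality. An example
shows that neither the Bergman metric nor the mean oscillation
characterizes boundedness on general Fock spaces. A second example
shows that on pseudoconvex domains in $\C^2$ no metric does so with
absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the Bloch and Besov spaces that govern Hankel
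operators with anti-holomorphic symbols for general subharmonic
weights in one complex variable. Seip and Youssfi \cite{SY} proved,
for a class of regular radial weights, that boundedness is equivalent
both to a BMO condition and to the Bloch condition for the Bergman
metric. They suggested that this should extend beyond radial weights.
We will see that both conditions are too weak in general, and that
there is another metric for which the Bloch criterion holds with no
assumption of symmetry, growth, doubling, or finite connectivity.

Let $\Omega$ be a domain in $\C$, possibly the whole plane, and let
$\phi$ be a subharmonic function of class $C^2$ on $\Omega$. Put
$d\mu_\phi:=e^{-\phi}dV$, with $dV$ Lebesgue measure, and let
$\cA^2(\phi)$ be the space of holomorphic functions in
$L^2(\mu_\phi)$. We call $\phi$ a weight if $\cA^2(\phi)\ne\{0\}$.
Write $K_a$ for the reproducing kernel at $a$ and $P$ for the
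orthogonal projection onto $\cA^2(\phi)$. Let $\cT(\phi)$ consist of
the holomorphic functions $f$ such that $fK_a\in L^2(\mu_\phi)$ for
all $a$. For such $f$, the Hankel operator
\[ H_{\bar f}\,g:=(I-P)(\bar fg) \]
is defined on the linear span of the kernels, and the reproducing
property gives
\begin{equation}\label{onkernel}
H_{\bar f}K_a=\big(\bar f-\overline{f(a)}\big)K_a .
\end{equation}

Our metric comes from an extremal problem. For $a$ in $\Omega$ and
$h$ holomorphic on $\Omega$ with $h(a)=1$, set
\[
J_\Omega(h):=\lim_{\varepsilon\to0}\Big(\log\varepsilon+\frac1{2\pi}
\int_{\Omega\cap\{|z-a|>\varepsilon\}}\frac{|h(z)|^2}{|z-a|^2}\,
e^{\phi(a)-\phi(z)}\,dV(z)\Big).
\]
The limit exists in $(-\infty,\infty]$. We define the radius
$\rho=\rho_\Omega$ by
\[ \log\rho(a):=\inf_h J_\Omega(h). \]
It is finite, because zeros of functions in $\cA^2(\phi)$ can be
divided out, and it is positive by Lemma~\ref{robin} below. The
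metric $|dz|/\rho(z)$ is conformally invariant. The Bloch space
$\cB(\phi)$ consists of the holomorphic functions $f$ with
\[ \|f\|_{\cB(\phi)}:=\sup_{a\in\Omega}\rho(a)|f'(a)|<\infty . \]

Our main result is the following.

\begin{thA}
Let $\phi$ be a weight on a domain $\Omega\subset\C$. For a
holomorphic function $f$ on $\Omega$, these conditions are
equivalent:
\begin{itemize}
\item[(i)] $f$ is in $\cT(\phi)$ and $H_{\bar f}$ is bounded;
\item[(ii)] there is a constant $C$ such that, for all $v$ in
$C^1_c(\Omega)$,
\[ \int_\Omega|f'v|^2\,d\mu_\phi\le C^2\int_\Omega
|\partial v-v\,\partial\phi|^2\,d\mu_\phi; \]
\item[(iii)] $f$ is in $\cB(\phi)$.
\end{itemize}
Moreover, $\|H_{\bar f}\|$, the least $C$ in {\rm(ii)}, and
$\|f\|_{\cB(\phi)}$ are comparable with absolute constants.
\end{thA}

The implication (iii) $\Rightarrow$ (ii) is a consequence of a Hardy
inequality in which no symbol appears, and which we record
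separately.

\begin{thB}
There is an absolute constant $C_0$ such that, for every domain
$\Omega\subset\C$, every weight $\phi$ on $\Omega$, and every $v$ in
$C^1_c(\Omega)$,
\[ \int_\Omega\frac{|v|^2}{\rho^2}\,d\mu_\phi\le C_0\int_\Omega
|\partial v-v\,\partial\phi|^2\,d\mu_\phi . \]
\end{thB}

When $\phi=0$, the number $\log\rho(a)$ is the constant term of the
Green function at its pole $a$. Thus $\rho$ is the harmonic radius
\cite{BF}, and $1/\rho$ is the capacity studied by Suita \cite{Su}.
In the unit disc $\D$ we have $\rho(a)=1-|a|^2$, so Theorem~A extends
Axler's theorem \cite{Ax} to every planar domain with a nontrivial
Bergman space. If $\Delta\phi$ is comparable to $r^{-2}$ on a disc in
$\Omega$ with center $a$ and radius $r$, then $\rho(a)$ is comparable
to $r$ (see the end of Section~3). Hence Theorem~A also contains the
Bloch criterion of \cite{SY} in one variable and, after the
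regularization in \cite[Theorem~14]{MMO}, that of Constantin and
Ortega-Cerd\`a \cite{CO} for doubling weights.

The usual proofs of necessity test $H_{\bar f}$ on reproducing
kernels. This cannot work here. In Section~8 we construct a smooth
weight on $\C$ with $\Delta\phi\ge4$ for which $H_{\bar z^2}$ is
unbounded, although it is bounded on the normalized kernels and $z^2$
is a Bloch function for the Bergman metric. Our proof of Theorem~A
(Sections 2--5) uses no estimate for the Bergman kernel. We pass from
(i) to (ii) by two commutator identities. We then express $\log\rho$
as an integral over all scales of a quantity attached to a resolvent.
This formula yields both (ii) $\Rightarrow$ (iii) and Theorem~B.

The same tools describe compact Hankel operators (Section~6) and give
\[ \|H_{\bar f}\|_{\cS_p}^p\simeq\int_\Omega|f'|^p\rho^{p-2}\,dV,
\qquad 2\le p<\infty \]
(Section~7). For Fock spaces, that is for $\Omega=\C$, this settles
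all Schatten classes. For other domains we do not treat $p<2$.
Section~9 shows that Theorem~A has no analogue with absolute
constants on pseudoconvex domains in $\C^2$, whatever metric is used.

We end with some comments on earlier work. Standard weights on the
disc and finitely connected domains were treated in
\cite{Ax,AFP1,AFP2}, and the Hilbert--Schmidt identity of Section~7
goes back, under regularity assumptions, to \cite{AFJP}. The results
of \cite{CO} depend on the kernel estimates for doubling weights in
\cite{Ch,MO}. Later work, including \cite{BEMN,HV,ZWH,LWZ}, covers
finer spectral questions, general symbols, or several variables, for
weights subject to quantitative regularity conditions. The link
between $\db$ and magnetic Schr\"odinger operators that we use is
found in \cite{Ch,HH}. Theorem~B is related to the Hardy inequalities
of Ancona \cite{An} and of Laptev and Weidl \cite{LW}, and to the
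Fefferman--Phong inequality \cite{Fe} and its variants involving the
landscape function \cite{Po}. For $\phi=0$ and $f(z)=z$, the
implication (ii) $\Rightarrow$ (iii) is due to Hersch \cite{He}.

As to notation, $A\lesssim B$ means that $A\le CB$ for an absolute
constant $C$, and $A\simeq B$ means that $A\lesssim B\lesssim A$. The
constants may depend on the Schatten exponent $p$ when it is present.
We write $s_1(Z)\ge s_2(Z)\ge\cdots$ for the approximation numbers of
a bounded operator $Z$. Symbols are assumed nonconstant in the
proofs, since the constant case is trivial.

\section{Operator arguments: the equivalence of ({\rm i}) and
({\rm ii}) in Theorem~A}

Multiplication by $e^{-\phi/2}$ maps $L^2(\mu_\phi)$ unitarily onto
$L^2:=L^2(\Omega,dV)$. We work in the latter space, keep the symbols
$P$ and $K_a$, and set $Q:=I-P$. We abbreviate $H_{\bar f}$ to $H$
and let it vanish on the range of $Q$. Put
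\[ D:=\db+\tfrac12\db\phi,\qquad D^*:=-\partial+\tfrac12\partial\phi. \]
The range of $P$ is $\cA:=\{g\in L^2: Dg=0\}$, and $\cA^\perp$ is the
closure of $D^*C_c^\infty(\Omega)$. With
$\mathbf a:=\frac12(-\phi_y,\phi_x)$, we have
\[ L:=4DD^*=4D^*D+\Delta\phi=-(\nabla-i\mathbf a)^2+\tfrac12\Delta\phi. \]
For $w$ in $C_c^\infty(\Omega)$ it follows that
\begin{equation}\label{basic}
\|Dw\|\le\|D^*w\|,\qquad
\int_\Omega\Big(\big|\nabla|w|\big|^2+\tfrac12|w|^2\Delta\phi\Big)dV
\le4\|D^*w\|^2 .
\end{equation}
Define
\[ y_k=y_k(\Omega):=\sup_{\cE}\ \min_{0\ne w\in\cE}
\frac{\|f'w\|}{\|D^*w\|}, \]
where $\cE$ ranges over the $k$-dimensional subspaces of
$C_c^\infty(\Omega)$. The substitution $w=ve^{-\phi/2}$ and
mollification show that $y_1$ is the least constant in (ii).

The first lemma contains the implication (ii) $\Rightarrow$ (i).

\begin{lemma}\label{easy}
Suppose that $y_1<\infty$. Then there is a bounded operator $Y$ on
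$L^2$ such that $Y\alpha$ is the solution of $Du=\overline{f'}\alpha$
orthogonal to $\cA$. Moreover, $s_k(Y)=y_k$, $f$ is in $\cT(\phi)$,
and $H=YP$.
\end{lemma}

\begin{proof}
Define $Y^*$ by $Y^*D^*w=f'w$ and $Y^*P=0$. Its adjoint $Y$ has the
stated property, and $s_k(Y)=y_k$ by the max-min principle.

Let $\psi=\min(|f|,N)$, so that $|\db\psi|\le|f'|$. For $g$ in $\cA$
we have $Q(\psi g)=Y(g\,\db\psi/\overline{f'})$. Hence
$\|Q\psi P\|\le y_1$ and $\|\psi P-P\psi\|\le2y_1$. By the mean value
property, $K_a=Pu$ for some $u$ of compact support. Therefore
$\|\psi K_a\|\le\|fu\|+2y_1\|u\|$, and letting $N\to\infty$ we get
$f\in\cT(\phi)$. Finally, $HK_a$ is orthogonal to $\cA$ and
$DHK_a=\overline{f'}K_a$, so that $HK_a=YK_a$.
\end{proof}

For bounded operators $Z$ and $Z'$ on $L^2$, we write $[f,Z]=Z'$ if
$fZ\alpha-Z(f\alpha)=Z'\alpha$ for all $\alpha$ in
$C_c^\infty(\Omega)$. By approximation, this identity then holds on
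the space $\{\alpha\in L^2:f\alpha\in L^2\}$, and $Z$ preserves that
space. The converse implication is contained in the next lemma.

\begin{lemma}\label{hard}
Suppose that {\rm(i)} holds. Then $y_1\le8\|H\|$, and for every $n$,
\begin{equation}\label{kyfan}
y_n\le\frac1n\sum_{k=1}^ns_k(H)+\frac4{\sqrt3}
\Big(\frac1n\sum_{k=1}^ns_k(H^*Y)\Big)^{1/2}.
\end{equation}
In addition,
\begin{equation}\label{identities}
[f,P]=-H^*,\quad [f,Y]=H^*Y,\quad [f,Y^*]=-(Y^*)^2,\quad
QY^*YQ\le YY^*.
\end{equation}
\end{lemma}

The proof uses conjugation by exponentials of the symbol, a device
familiar from \cite{CRW}. For $\zeta$ in $\C$, let $M_\zeta$ be
multiplication by the unimodular function
$\exp(\bar\zeta f-\zeta\bar f)$. Set $Z(\zeta):=M_\zeta ZM_\zeta^*$,
and let $\langle Z\rangle_r$ be the mean of $Z(\zeta)$ over the disc
$|\zeta|<r$. Integrals of operators are taken in the weak sense.

\begin{lemma}\label{average}
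Suppose that $[f,Z]=Z'$ and $r>0$. Then
\[ \langle Z'\rangle_r=\frac1{2\pi ir^2}\int_{|\zeta|=r}Z(\zeta)\,d\zeta,
\qquad
Z=\langle Z\rangle_r-\int_{|\zeta|<r}k_r(\zeta)Z'(\zeta)\,dV(\zeta), \]
where $k_r(\zeta)=\pi^{-1}(1/\zeta-\bar\zeta/r^2)$ satisfies
$\int_{|\zeta|<r}|k_r|\,dV=4r/3$.
\end{lemma}

\begin{proof}
For $\alpha,\beta$ in $C_c^\infty(\Omega)$, the function
$\langle Z(\zeta)\alpha,\beta\rangle$ is smooth, and its derivative
with respect to $\bar\zeta$ is $\langle Z'(\zeta)\alpha,\beta\rangle$.
The first formula is thus Stokes' theorem. The second holds because
$k_r$, extended by zero, has $\db k_r=\delta_0-(\pi
r^2)^{-1}1_{\{|\zeta|<r\}}$.
\end{proof}

We also need a solution operator for compactly supported data, which
exists for every weight. Let $U\Subset\Omega$ be open. Dividing a
nonzero kernel by a polynomial, we obtain $g_0$ in $\cA$ without
zeros on $\overline U$. For $\alpha$ in $L^2(U)$, set
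\begin{equation}\label{cauchy}
u_0:=g_0\cdot\Big(\frac1{\pi z}*\frac\alpha{g_0}\Big),\qquad
S\alpha:=Qu_0 .
\end{equation}
The convolution is locally in $L^2$ and bounded away from
$\overline U$. Hence $S$ is bounded from $L^2(U)$ to $L^2$, and
$S\alpha$ is the unique solution of $Du=\alpha$ orthogonal to $\cA$.
If $f$ is in $\cT(\phi)$, then $fg_0$ and $fu_0$ are in $L^2$.

\begin{proof}[Proof of Lemma~\ref{hard}]
If $u$ and $fu$ are in $L^2$, then \eqref{onkernel} gives
$\langle H^*u,K_a\rangle=\langle fu,K_a\rangle-f(a)\langle
u,K_a\rangle$ for all $a$. This says that
\begin{equation}\label{commP} H^*u=P(fu)-fPu, \end{equation}
which is the first identity in \eqref{identities}. Taking $u=u_0$, we
see that $fS\alpha$ is in $L^2$. Since $D(fS\alpha)=f\alpha$, we have
$Q(fS\alpha)=S(f\alpha)$, while $P(fS\alpha)=H^*S\alpha$ by
\eqref{commP}. Thus
\begin{equation}\label{commS} fS\alpha-S(f\alpha)=H^*S\alpha .
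\end{equation}

For $\alpha$ in $C_c^\infty(\Omega)$, put $B_0\alpha:=S(D^*\alpha)$.
Then $\langle B_0\alpha,D^*w\rangle=\langle\alpha,Dw\rangle$, so by
\eqref{basic}, $B_0$ extends to a contraction on $L^2$. From
$D^*(f\alpha)=fD^*\alpha-f'\alpha$ and \eqref{commS} we get
\[ fB_0\alpha-B_0(f\alpha)=S(f'\alpha)+H^*B_0\alpha, \]
and by continuity this holds for all compactly supported $\alpha$ in
$L^2$. Set $B\alpha:=B_0(\alpha\overline{f'}/f')$, and for
$U\Subset\Omega$ define the bounded operators
$B_U\alpha:=B(1_U\alpha)$ and $Y_U\alpha:=S(1_U\overline{f'}\alpha)$.
We have shown that
\begin{equation}\label{system}
[f,B_U]=Y_U+H^*B_U,\qquad [f,Y_U]=H^*Y_U .
\end{equation}
The first formula of Lemma~\ref{average} for $B_U$ and the second for
$Y_U$ now give
\begin{equation}\label{repr}
Y_U=\frac1{2\pi ir^2}\int_{|\zeta|=r}B_U(\zeta)\,d\zeta
-\langle H^*B_U\rangle_r
-\int_{|\zeta|<r}k_r(\zeta)(H^*Y_U)(\zeta)\,dV(\zeta).
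\end{equation}
Hence $\|Y_U\|\le r^{-1}+\|H\|+\frac43r\|H\|\|Y_U\|$ for every $r>0$.
Minimizing in $r$, we get
\[ \|Y_U\|\le\|H\|+\tfrac4{\sqrt3}\big(\|H\|\|Y_U\|\big)^{1/2}, \]
and since $\|Y_U\|$ is finite, $\|Y_U\|\le8\|H\|$. As
$Y_U^*D^*w=f'w$ for $w$ in $C_c^\infty(U)$, we conclude that
$y_1\le8\|H\|$.

The operator $Y$ of Lemma~\ref{easy} therefore exists, and
\eqref{system} and \eqref{repr} hold with $Y$ and $B$ in place of
$Y_U$ and $B_U$. The Ky Fan norm $\sum_{k\le n}s_k(Z)$ is the
supremum of $|\sum_{k\le n}\langle Zu_k,v_k\rangle|$ over orthonormal
systems $(u_k)$ and $(v_k)$. It is thus unitarily invariant and obeys
the triangle inequality for weak integrals. Applying it to
\eqref{repr} and minimizing in $r$, we obtain \eqref{kyfan}.

For $\alpha$ in $C_c^\infty(\Omega)$, the function $\bar fY\alpha$ is
in $L^2$. It is orthogonal to every $K_a$ because $fK_a\in\cA$, and
$D(\bar fY\alpha)=\overline{f'}(Y\alpha+\bar f\alpha)$. Hence
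$\bar fY\alpha-Y(\bar f\alpha)=Y^2\alpha$, and taking adjoints gives
the third identity in \eqref{identities}. Finally,
\[ QY^*D^*w=Q(f'w)=Y\big(f'Dw/\overline{f'}\big)=YB^*D^*w . \]
Both $Y^*$ and $B^*$ vanish on $\cA$, so $QY^*=YB^*$, and therefore
$QY^*YQ=YB^*BY^*\le YY^*$.
\end{proof}

\section{The radius $\rho$ and estimates for Green functions}

In this section $U\Subset\Omega$ is a smoothly bounded domain, $a$ is
a point of $U$, and $\rho_U$ is the radius for the restriction of
$\phi$ to $U$. Clearly $\rho_U$ increases with $U$, and
$\rho_U\le\rho$. We consider $L$ on $U$ with Dirichlet boundary
conditions. For $\lambda\ge0$, the operator
$R_\lambda:=(L+\lambda|f'|^2)^{-1}$ maps $L^2(U)$ boundedly into
$W^{2,2}(U)\subset C(\overline U)$. We may therefore define the Green
function $G_\lambda$ with pole $a$ by
\[ (R_\lambda\alpha)(a)=\langle\alpha,G_\lambda\rangle,\qquad
\alpha\in L^2(U). \]

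The map $w\mapsto f'w$ from $W^{1,2}_0(U)$ to $L^2(U)$ is compact and
injective and has dense range. Hence there are Dirichlet
eigenfunctions $e_k$, with $Le_k=\lambda_k|f'|^2e_k$ and
$0<\lambda_1\le\lambda_2\le\cdots$, such that $(f'e_k)$ is an
orthonormal basis of $L^2(U)$. We have $y_k(U)=2\lambda_k^{-1/2}$,
and $y_k(U)$ increases to $y_k$ as $U$ exhausts $\Omega$. Since
$\langle f'e_k,f'G_\lambda\rangle=e_k(a)/(\lambda_k+\lambda)$,
Parseval's identity gives
\begin{equation}\label{sigma}
\sigma(a,\lambda):=4\pi\lambda\int_U|f'G_\lambda|^2\,dV
=4\pi\lambda\sum_k\frac{|e_k(a)|^2}{(\lambda_k+\lambda)^2}.
\end{equation}

Put $\kappa:=4e^{-2\gamma}=1.26\ldots$, where $\gamma$ is Euler's
constant. The following formula is the basis of all our estimates for
$\rho$.

\begin{lemma}\label{key}
We have $0\le\sigma(a,\lambda)\le1$. If $f'(a)\ne0$, then for every
$\Lambda>0$,
\[ \log\frac{\Lambda\,\rho_U(a)^2|f'(a)|^2}{\kappa}
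=\int_0^\Lambda\sigma(a,\lambda)\frac{d\lambda}\lambda
-\int_\Lambda^\infty\big(1-\sigma(a,\lambda)\big)\frac{d\lambda}\lambda. \]
\end{lemma}

Two preliminary results are needed. Let $E_\lambda$ be the decaying
fundamental solution of $-\Delta+\lambda$ in the plane. It is
positive and radially decreasing, and
$E_\lambda(\xi)=E_1(\sqrt\lambda\,\xi)$. Also
$\int E_\lambda\,dV=1/\lambda$, $\int E_\lambda^2\,dV=1/(4\pi\lambda)$,
and
\begin{equation}\label{bessel}
2\pi E_\lambda(\xi)=-\log|\xi|+\tfrac12\log(\kappa/\lambda)+o(1),
\qquad\xi\to0 .
\end{equation}

\begin{lemma}\label{domination}
We have $\|R_\lambda\alpha\|_\infty\le C_U\|\alpha\|$, with $C_U$
independent of $\lambda$. For $\lambda>0$ and almost every $\xi$ in
$\C$,
\[ \sum_{z\in U,\ f(z)=\xi}|G_\lambda(z)|\le E_\lambda(\xi-f(a)). \]
\end{lemma}

\begin{proof}
Kato's inequality \cite[Theorem~X.33]{RS} states that
$\Delta|u|\ge\operatorname{Re}\big(\overline{\operatorname{sgn}u}\,
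(\nabla-i\mathbf a)^2u\big)$ in the sense of distributions. For
$u=R_\lambda\alpha$ it gives
\begin{equation}\label{kato}
\big(-\Delta+\tfrac12\Delta\phi+\lambda|f'|^2\big)|u|\le|\alpha| .
\end{equation}
By the maximum principle, $|u|$ is at most the ordinary Green
potential of $|\alpha|$, which proves the first assertion.

Let $F\ge0$ be in $C_c^\infty(\C)$. The nonnegative function
$\Phi=(E_\lambda*F)\circ f$ satisfies
$(-\Delta+\lambda|f'|^2)\Phi=|f'|^2F\circ f$. Take
$\alpha=(\operatorname{sgn}G_\lambda)|f'|^2F\circ f$. Then
$|u|\le\Phi$ by \eqref{kato} and the maximum principle. At the point
$a$ this reads
\[ \int_U|G_\lambda|\,(F\circ f)\,|f'|^2\,dV\le
\int_\C E_\lambda(\xi-f(a))F(\xi)\,dV(\xi), \]
and the substitution $\xi=f(z)$ on the left completes the proof.
\end{proof}

\begin{lemma}\label{robin}
As $z\to a$,
\begin{equation}\label{robin0}
2\pi G_0(z)=-\log|z-a|+\log\rho_U(a)+o(1).
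\end{equation}
If $f'(a)\ne0$ and $\lambda>0$, then
\begin{equation}\label{robin1}
2\pi G_\lambda(z)=-\log|z-a|+\tfrac12\log\frac\kappa{\lambda|f'(a)|^2}
+\varepsilon_\lambda+o(1),
\end{equation}
where $\varepsilon_\lambda\to0$ as $\lambda\to\infty$. Finally,
$\rho_U(a)\to\rho(a)$ as $U$ exhausts $\Omega$.
\end{lemma}

\begin{proof}
Subtracting an affine function from $\phi$ leaves the radii unchanged
and multiplies $G_\lambda$ by a smooth unimodular function equal to
$1$ at $a$. We may thus assume that $\phi(a)=0$ and
$\nabla\phi(a)=0$. Then $L+\Delta$ is the sum of a bounded function
and a vector field of size $O(|z-a|)$.

Let $\chi$ be a cutoff function equal to $1$ near $a$ and supported
in a small disc, on which $f$ is injective if $f'(a)\neq0$. Put
$\Gamma_0=-(2\pi)^{-1}\chi\log|z-a|$ and, when $f'(a)\ne0$,
$\Gamma_\lambda=\chi E_\lambda(f-f(a))$ for $\lambda>0$. Then
\[ (L+\lambda|f'|^2)\Gamma_\lambda=\delta_a+F_\lambda,\qquad
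G_\lambda=\Gamma_\lambda-R_\lambda F_\lambda, \]
where $F_\lambda$ is in $L^p$ for all finite $p$. For $\lambda>0$ and
$\xi=f(z)-f(a)$, the number $|F_\lambda(z)|$ is bounded by
$E_\lambda(\xi)+|\xi||\nabla E_\lambda(\xi)|$ times a constant
independent of $\lambda$. By scaling,
$\|F_\lambda\|=O(\lambda^{-1/2})$. Now \eqref{robin1} follows from
\eqref{bessel} and Lemma~\ref{domination}.

By elliptic regularity, $2\pi G_0+\log|z-a|$ is in
$W^{2,p}(U)\subset C^1(\overline U)$ for $p>2$. Let $c$ be its value
at $a$. The function $g:=4\pi D^*G_0$ satisfies $Dg=0$ off $a$, and
$g-1/(z-a)$ is bounded. Hence $g=e^{-\phi/2}h_U/(z-a)$, where $h_U$
is holomorphic and $h_U(a)=1$. Since
$|g|^2=-4\pi\,\db(g\overline{G_0})$ off $a$ and $G_0=0$ on
$\partial U$, Stokes' theorem gives
\[ \int_{U\cap\{|z-a|>\varepsilon\}}|g|^2\,dV
=\frac{2\pi}{i}\int_{|z-a|=\varepsilon}g\overline{G_0}\,dz
=2\pi(\bar c-\log\varepsilon)+o(1). \]
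Thus $c$ is real and $J_U(h_U)=c$.

If $h$ is any competitor with $J_U(h)<\infty$, then
$k=e^{-\phi/2}(h-h_U)/(z-a)$ is in $L^2(U)\cap C^1(U)$ and $Dk=0$.
The function $G_0$ is the sum of an element of $W^{1,2}_0(U)$ and a
compactly supported element of $W^{1,1}(U)$. Therefore
$\int_Uk\bar g\,dV=0$, and
\begin{equation}\label{pyth}
J_U(h)=c+\frac1{2\pi}\int_U\Big|\frac{h-h_U}{z-a}\Big|^2d\mu_\phi .
\end{equation}
This shows that $c=\log\rho_U(a)$, and \eqref{robin0} is proved.

Let $(U_j)$ be an exhaustion and $\ell=\lim_j\log\rho_{U_j}(a)$. For
$j\ge i$ we have $J_{U_i}(h_{U_j})\le\ell$. By \eqref{pyth}, a
subsequence of $(h_{U_j})$ converges locally uniformly to a function
$h$ with $J_{U_i}(h)\le\ell$ for all $i$. Hence
$\log\rho(a)\le J_\Omega(h)\le\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By Lemma~\ref{domination},
\[ \int_U|f'G_\lambda|^2\,dV=\int_\C\sum_{f(z)=\xi}|G_\lambda(z)|^2\,dV(\xi)
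\le\int_\C E_\lambda^2\,dV=\frac1{4\pi\lambda}, \]
so $\sigma\le1$. The resolvent identity gives
$G_0-G_\Lambda=\Lambda R_0(|f'|^2G_\Lambda)$. This function is
continuous, and
\begin{equation}\label{sumformula}
4\pi(G_0-G_\Lambda)(a)=4\pi\Lambda\langle f'G_\Lambda,f'G_0\rangle
=4\pi\sum_k\frac{\Lambda|e_k(a)|^2}{\lambda_k(\lambda_k+\Lambda)}
=\int_0^\Lambda\sigma(a,\lambda)\frac{d\lambda}\lambda .
\end{equation}
By Lemma~\ref{robin}, it follows that
\[ \log\frac{\rho_U(a)^2|f'(a)|^2}\kappa=\lim_{N\to\infty}
\Big(\int_0^N\sigma(a,\lambda)\frac{d\lambda}\lambda-\log N\Big). \]
We obtain the stated formula by splitting the integral at $\Lambda$.
\end{proof}

We can now justify the estimate for $\rho$ quoted in the
introduction. Suppose that the disc $|z-a|<r$ lies in $\Omega$ and
that $0<m\le r^2\Delta\phi\le M$ there. By Jensen's inequality, the
mean of $|h|^2e^{\phi(a)-\phi}$ over the circle $|z-a|=t<r$ is at
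least $1-Mt^2/(4r^2)$, whence $\rho(a)\ge e^{-M/8}r$. By
\eqref{kato}, $|G_0|$ is bounded by the positive radial fundamental
solution of $-\Delta+\frac12mr^{-2}1_{\{|z-a|<r\}}$ that is constant
outside the disc. Scaling and Lemma~\ref{robin} then give
$\rho(a)\le C_mr$.

\section{Proof of Theorem~B: The Hardy inequality}

It is enough to show that
\begin{equation}\label{hardyU}
\int_U|w|^2\rho_U^{-2}\,dV\lesssim\|D^*w\|^2,\qquad w\in C_c^\infty(U),
\end{equation}
for $U$ as in Section~3. We use the results of that section with
$f(z)=z$. Extending $G_\lambda$ by zero, we have
$0\le|G_\lambda(z)|\le E_\lambda(z-a)$. Set
\[ d(z):=E_\lambda(z-a)-|G_\lambda(z)|,\qquad
\theta(a,\lambda):=\lambda\int_\C d\,dV=1-\lambda\int_U|G_\lambda|\,dV . \]
Since $0\le d\le E_\lambda(\cdot-a)$ and
$\int E_\lambda^3\,dV\simeq1/\lambda$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{sigmatheta}
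\begin{split}
1-\sigma(a,\lambda)&\le8\pi\lambda\int_\C E_\lambda(z-a)\,d(z)\,dV(z)\\
&\le8\pi\lambda\Big(\int_\C E_\lambda^3\,dV\Big)^{1/2}
\Big(\int_\C d\,dV\Big)^{1/2}\lesssim\theta(a,\lambda)^{1/2}.
\end{split}
\end{equation}

We next bound $\theta$ by means of $w$. Let $w^*$ be the
Hardy--Littlewood maximal function of $|\nabla|w||$, and put
$w_\lambda:=w-\lambda R_\lambda w=L(L+\lambda)^{-1}w$. The maximal
theorem, \eqref{basic}, and the spectral theorem give
\begin{equation}\label{square}
\|w^*\|^2\lesssim\|D^*w\|^2,\qquad
\int_0^\infty\|w_\lambda\|^2\,d\lambda=\langle Lw,w\rangle=4\|D^*w\|^2 .
\end{equation}
From $w(a)=w_\lambda(a)+\lambda\langle w,G_\lambda\rangle$ we obtain
\[ |w(a)|\le|w_\lambda(a)|+\big(1-\theta(a,\lambda)\big)|w(a)|
+\lambda\int_\C E_\lambda(z-a)\big||w(z)|-|w(a)|\big|\,dV(z). \]
The mean of $\big||w|-|w(a)|\big|$ over the disc $|z-a|<r$ is at most
$rw^*(a)$. Since $E_\lambda$ is radially decreasing, it follows that
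\begin{equation}\label{theta}
\theta(a,\lambda)|w(a)|\lesssim|w_\lambda(a)|+\lambda^{-1/2}w^*(a).
\end{equation}

For almost every $a$ with $w(a)\ne0$, we may define a positive number
$\Lambda$ by
\[ \Lambda|w(a)|^2=w^*(a)^2+\int_0^\infty|w_\lambda(a)|^2\,d\lambda . \]
By \eqref{sigmatheta}, \eqref{theta}, and H\"older's inequality,
\begin{align*}
\int_\Lambda^\infty\big(1-\sigma(a,\lambda)\big)\frac{d\lambda}\lambda
&\lesssim\Big(\int_\Lambda^\infty\frac{|w_\lambda(a)|^2}{|w(a)|^2}\,
d\lambda\Big)^{1/4}\Big(\int_\Lambda^\infty\frac{d\lambda}{\lambda^{4/3}}
\Big)^{3/4}
+\int_\Lambda^\infty\Big(\frac\Lambda\lambda\Big)^{1/4}\frac{d\lambda}\lambda\\
&\lesssim1 .
\end{align*}
Lemma~\ref{key} now shows that $\Lambda\rho_U(a)^2\gtrsim1$, which
means that
\[ \frac{|w(a)|^2}{\rho_U(a)^2}\lesssim
w^*(a)^2+\int_0^\infty|w_\lambda(a)|^2\,d\lambda . \]
Integrating over $U$ and using \eqref{square}, we get \eqref{hardyU}.
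\qed

\section{Bloch functions and eigenvalues}

To finish the proof of Theorem~A, we must compare $y_1$ with the
Bloch norm. For later use we estimate all the numbers $y_k$, in terms
of
\[ \cD_f(t):=\int_{\{\rho|f'|>t\}}|f'|^2\,dV,\qquad t>0 . \]

\begin{lemma}\label{count}
We have $\frac12\|f\|_{\cB(\phi)}\le y_1\le\sqrt{C_0}\,\|f\|_{\cB(\phi)}$.
Moreover, for every $t>0$,
\begin{align}
\cD_f(3t)&\le\pi\sum_{y_k>t}y_k^2,\label{lower}\\
\#\{k:y_k>t\}&\le\frac8{\pi t^2}\,\cD_f\big(t/\sqrt{2C_0}\big).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
The upper bound for $y_1$ is immediate from Theorem~B. Let $U$ be as
in Section~3 and put $\Lambda=4/t^2$, so that $\lambda_k<\Lambda$
exactly when $y_k(U)>t$. In \eqref{sumformula}, the terms with
$\lambda_k\ge\Lambda$ contribute at most $2\sigma(a,\Lambda)\le2$.
Lemma~\ref{key} therefore gives
\begin{equation}\label{pointwise}
\log\frac{4\rho_U(a)^2|f'(a)|^2}{\kappa t^2}\le
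2+\pi\sum_{y_k(U)>t}y_k(U)^2|e_k(a)|^2 .
\end{equation}
For $t=y_1(U)$ the sum is empty, and so $\rho_U|f'|\le2y_1$. For
general $t$, the last term in \eqref{pointwise} exceeds $1$ wherever
$\rho_U|f'|>3t$. Hence
\[ \int_{\{\rho_U|f'|>3t\}}|f'|^2\,dV\le\pi\sum_{y_k(U)>t}y_k(U)^2
\le\pi\sum_{y_k>t}y_k^2 . \]
Letting $U$ exhaust $\Omega$ and using Lemma~\ref{robin}, we get the
lower bound for $y_1$ and \eqref{lower}.

By Fatou's lemma, the inequality $\|w/\rho\|^2\le C_0\|D^*w\|^2$ of
Theorem~B extends to $W^{1,2}_0(U)$. If $\lambda_k<\Lambda$, we thus
have $\|e_k/\rho\|^2\le C_0t^{-2}$. Consequently, at least half of
the mass of the probability measure $|f'e_k|^2dV$ lies in the set
where $\rho|f'|>t/\sqrt{2C_0}$. On the other hand, \eqref{sigma} and
$\sigma\le1$ give $\sum_{\lambda_k<\Lambda}|e_k|^2\le\Lambda/\pi$.
Integrating this over the same set against $|f'|^2dV$, we obtain
\eqref{upper} with $y_k(U)$ in place of $y_k$. We conclude by letting
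$U$ exhaust $\Omega$.
\end{proof}

Lemmas \ref{easy} and \ref{hard} show that (i) and (ii) are
equivalent, with $\|H\|\le y_1\le8\|H\|$. Together with
Lemma~\ref{count}, this proves Theorem~A.

\section{Compact Hankel operators}

On a general domain, compactness cannot be expressed by the vanishing
of $\rho|f'|$ at the boundary. Indeed, removing a point from $\D$
changes neither $\rho$ nor the compact operator $H_{\bar z}$. The
little Bloch condition takes the following form.

\begin{thC}
Let $\phi$ be a weight on a domain $\Omega\subset\C$. For a
holomorphic function $f$ on $\Omega$, these conditions are
equivalent:
\begin{itemize}
\item[(i)] $f$ is in $\cT(\phi)$ and $H_{\bar f}$ is compact;
\item[(ii)] for every $t>0$, the Dirichlet integral of $f$ over the
set $\{\rho|f'|>t\}$ is finite.
\end{itemize}
\end{thC}

\begin{proof}
Assume (i). Since $s_k(H^*Y)\le\|Y\|s_k(H)$, inequality \eqref{kyfan}
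shows that $y_n\to0$. Then (ii) follows from \eqref{lower}.

Assume (ii). By \eqref{upper}, only finitely many $y_k$ exceed any
given positive number. In view of Lemma~\ref{easy}, it remains to
prove that $y_1<\infty$. Consider the Hermitian form
\[ b(w,u):=\langle D^*w,D^*u\rangle-\langle f'w,f'u\rangle \]
on $C_c^\infty(\Omega)$. Its negative definite subspaces have
dimension at most $\#\{k:y_k>1\}$. Let $\cE$ be one of maximal
dimension. Every $w$ can be written as $w_1+w_2$, with $w_1$ in $\cE$
and $w_2$ orthogonal to $\cE$ for $b$. By maximality,
$\|f'w_2\|\le\|D^*w_2\|$. With $S$ as in \eqref{cauchy}, we have
\[ b(w,u)=\big\langle D^*w,\ D^*u-S(|f'|^2u)\big\rangle,\qquad u\in\cE. \]
The coordinates of $w_1$ in a fixed basis of $\cE$ are therefore
$O(\|D^*w\|)$. Hence
$\|f'w\|\le\|f'w_1\|+\|D^*w_1\|+\|D^*w\|=O(\|D^*w\|)$, as required.
\end{proof}

\section{Hankel operators in the Schatten classes}

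The Besov spaces of the metric $|dz|/\rho$ are defined by the
condition that $\rho|f'|$ be in $L^p(\rho^{-2}dV)$. The next theorem
shows that they play the expected role.

\begin{thD}
Let $\phi$ be a weight on a domain $\Omega\subset\C$, and let
$2\le p<\infty$. For a holomorphic function $f$ on $\Omega$, these
conditions are equivalent:
\begin{itemize}
\item[(i)] $f$ is in $\cT(\phi)$ and $H_{\bar f}$ is in $\cS_p$;
\item[(ii)] $\int_\Omega|f'|^p\rho^{p-2}\,dV<\infty$.
\end{itemize}
The integral is comparable to $\|H_{\bar f}\|_{\cS_p}^p$, with
constants depending only on $p$. For $p=2$, it equals
$\pi\|H_{\bar f}\|_{\cS_2}^2$.
\end{thD}

\begin{proof}
We begin with $p>2$. Integrating \eqref{lower} against $t^{p-3}dt$
and \eqref{upper} against $t^{p-1}dt$, we find that
\[ \int_\Omega|f'|^p\rho^{p-2}\,dV
=(p-2)\int_0^\infty t^{p-3}\cD_f(t)\,dt\simeq\sum_ky_k^p . \]
If the sum is finite, then Lemma~\ref{easy} gives (i), with
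$s_k(H)\le y_k$.

Conversely, assume (i). Then $Y$ is compact, as in the proof of
Theorem~C, and Horn's inequality \cite[Chapter~II]{GK} gives
$\sum_{k\le n}s_k(H^*Y)\le\sum_{k\le n}s_k(H)y_k$. Let $N_m$ be the
$\ell^p$ norm of $(y_1,\dots,y_m)$. The Ces\`aro operator is bounded
on $\ell^p$ and on $\ell^{p/2}$, so \eqref{kyfan} yields
\[ N_m\lesssim\|H\|_{\cS_p}+\big(\|H\|_{\cS_p}N_m\big)^{1/2}. \]
Thus $N_m\lesssim\|H\|_{\cS_p}$ for all $m$, and the case $p>2$ is
settled.

Now let $p=2$. Either of (i) and (ii) implies that $Y$ is in $\cS_3$.
For (i) this was just proved. If (ii) holds, then $\rho|f'|$ is
bounded by Theorems C and A, so (ii) also holds for $p=3$. Put
\[ X:=Y^*Y,\qquad X_\lambda:=X(I+\lambda X)^{-1},\qquad
X_\lambda':=YY^*(I+\lambda YY^*)^{-1}. \]
We will show that
\begin{equation}\label{HS}
\frac1\pi\int_\Omega|f'|^2\,dV=\sup_{\lambda>0}\lambda\Tr X_\lambda^2
=\Tr(PXP).
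\end{equation}
This suffices, because $PXP=H^*H$.

For $U$ as in Section~3, formula \eqref{sigma} gives
\[ \lambda\sum_k\big(y_k(U)^{-2}+\lambda\big)^{-2}
=\frac1\pi\int_U\sigma(a,4\lambda)|f'(a)|^2\,dV(a). \]
By Lemma~\ref{key}, $\sigma\le1$, and
$(\log N)^{-1}\int_1^N\sigma(a,\lambda)\,d\lambda/\lambda\to1$ almost
everywhere as $N\to\infty$. The supremum of the right-hand side over
$\lambda$ is therefore $\pi^{-1}\int_U|f'|^2dV$. Exhausting $\Omega$,
we get the first equality in \eqref{HS}.

By \eqref{identities}, $H^*=PY^*$, and $Y^*P=0$, we have $[f,Y]=PX$
and $[f,X]=-Y^*X$. A Neumann series shows that $(I+\lambda X)^{-1}$
has a bounded commutator with $f$, and the Leibniz rule gives
\[ \big[f,\,Y-Y(I+\lambda X)^{-1}\big]
=P(X-X_\lambda)-\lambda X_\lambda'X_\lambda . \]
The operator $Y-Y(I+\lambda X)^{-1}=\lambda YX_\lambda$ and both
terms on the right are of trace class. Taking traces in the first
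formula of Lemma~\ref{average}, we see that the commutator has trace
zero. Thus
\begin{equation}\label{sumrule}
\Tr\big(P(X-X_\lambda)P\big)=\lambda\Tr(X_\lambda'X_\lambda).
\end{equation}
The operators $X_\lambda$ and $X'_\lambda$ have the same nonzero
eigenvalues, so the right-hand side is at most
$\lambda\Tr X_\lambda^2$. Letting $\lambda\to\infty$, we get
$\Tr(PXP)\le\sup_\lambda\lambda\Tr X_\lambda^2$.

For the reverse inequality, let $\varepsilon>0$. By
\eqref{identities}, there is a constant $C_\varepsilon$ with
\[ X\le(1+\varepsilon)QXQ+C_\varepsilon P\le(1+\varepsilon)YY^*+C_\varepsilon P. \]
The last two summands act on orthogonal subspaces, and
$t\mapsto\lambda t/(1+\lambda t)$ is operator monotone. Applying this
function and letting $\varepsilon\to0$, we obtain
$\lambda X_\lambda\le\lambda X'_\lambda+P$. By \eqref{sumrule},
\[ \lambda\Tr X_\lambda^2\le\lambda\Tr(X'_\lambda X_\lambda)
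+\Tr(PX_\lambda P)=\Tr(PXP). \qedhere \]
\end{proof}

A nonconstant entire function has infinite Dirichlet integral. When
$\Omega=\C$, only constant symbols therefore give operators in
$\cS_p$ with $p\le2$.

\section{Failure of the BMO and Bergman metric criteria}

For $f$ in $\cT(\phi)$, the two quantities used in \cite{SY} are the
mean oscillation and the Bergman metric,
\[ (\mo f)(a):=\frac{\|H_{\bar f}K_a\|}{\|K_a\|},\qquad
\beta(a)^2:=\partial\db\log K_a(a). \]
The number $\beta(a)\|K_a\|$ is the supremum of $|g'(a)|$ over unit
vectors $g$ in $\cA^2(\phi)$ that vanish at $a$. Testing on
$(f-f(a))K_a$, we see that $|f'|/\beta\le\mo f\le\|H_{\bar f}\|$. The
conditions of \cite{SY} are thus always necessary, but they need not
be sufficient.

\begin{thE}
There is a weight $\phi$ in $C^\infty(\C)$, with $\Delta\phi\ge4$,
such that $f(z)=z^2$ is in $\cT(\phi)$, the functions $\mo f$ and
$|f'|/\beta$ are bounded, and $H_{\bar f}$ is unbounded.
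\end{thE}

The weight imitates a plane with many tiny holes, as in the crushed
ice problem \cite{RT}. Tile $\C$ by unit squares. For each square
$T$, let $m$ be the integer part of $2+\operatorname{dist}(0,T)$, and
put
\[ N:=2^{m^8},\qquad \ell:=m^6N^2,\qquad\varepsilon:=e^{-\ell}. \]
Divide $T$ into $N^2$ equal squares, called cells. Let $(a_j)$ be the
centers of all cells in the plane, with corresponding parameters
$N_j$, $\ell_j$, $\varepsilon_j$, and let $D_j$ be the disc
$|z-a_j|\le\varepsilon_j$. Then
\begin{equation}\label{capacity}
\sum_j\frac{(1+|a_j|)^2}{\ell_j}\lesssim\sum_Tm^{-4}\lesssim1 .
\end{equation}
Fix a smooth subharmonic function $\psi\ge\log|z|^2$ that equals
$\log|z|^2$ for $|z|\ge1$. Set
\[ \omega(z):=\varepsilon_j^{-2}|z-a_j|^2
\exp\big(-\psi((z-a_j)/\varepsilon_j)\big),\qquad z\in D_j, \]
and $\omega:=1$ elsewhere, so that $0\le\omega\le1$. Let $F$ be an
entire function with simple zeros exactly at the points $a_j$, and
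define
\[ \phi:=|z|^2+\log|F|^2-\log\omega . \]
This function is smooth and $\Delta\phi\ge4$. Division by $F$
identifies $\cA^2(\phi)$ with the space $\cM$ of meromorphic
functions $g$ that have at most simple poles, located at the $a_j$,
and satisfy
\[ \|g\|_\cM^2:=\int_\C|g|^2\omega e^{-|z|^2}dV<\infty . \]
In particular, $\cM$ contains the classical Fock space. For
$a\notin\{a_j\}$, let $\nu(a)$ be the norm of evaluation at $a$ on
$\cM$, and let $g_a$ be the normalized kernel of $\cM$. We need two
lemmas.

\begin{lemma}\label{large}
We have $\nu(a)\gtrsim(1+|a|)e^{|a|^2/2}$.
\end{lemma}

\begin{proof}
Let $T$ contain $a$. With sums taken over the points $a_j$ of $T$
such that $|a_j-a|\ge1/N$, put
\[ u(z):=\frac1{N^2}\sum_j\frac1{\overline{(a-a_j)}\,(z-a_j)} . \]
Then $u(a)\simeq\log N\simeq m^8$. Split each term into its
restrictions to the disc $|z-a_j|<1/(2N)$ and to the complement. The
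first parts have disjoint supports, and the square of the norm of
their sum in $L^2(\omega\,dV)$ is
$\lesssim\ell N^{-2}u(a)=m^6u(a)$. The sum of the second parts is
bounded by a constant times
\[ \int_T\frac{dV(\xi)}{|a-\xi||z-\xi|}\lesssim1+\log^+\frac1{|z-a|}. \]
Hence $g(z)=u(z)e^{z\bar a-|a|^2/2}$ satisfies
$\|g\|_\cM^2\lesssim m^6u(a)$, and
$\nu(a)^2e^{-|a|^2}\gtrsim m^{-6}u(a)\simeq m^2$.
\end{proof}

\begin{lemma}\label{thin}
Let $\|g\|_*$ be the norm of $(1+|z|)g(z)e^{-|z|^2/2}$ in
$L^{3/2}(\C)$. Then $\|g_a\|_*\lesssim1$.
\end{lemma}

\begin{proof}
Let $r_j$ be the residue of $g_a$ at $a_j$, and let $n_j^2$ be the
integral of $|g_a|^2e^{-|z|^2}$ over the annulus
$\varepsilon_j<|z-a_j|<1/(2N_j)$. Then $\sum n_j^2\le1$. On the disc
$|z-a_j|<1$, the function $\tilde g=g_ae^{-z\bar a_j+|a_j|^2/2}$ has
modulus comparable to $|g_a|e^{-|z|^2/2}$. Its Laurent expansion
gives $|r_j|^2e^{-|a_j|^2}\ell_j\lesssim n_j^2$. Cauchy's formula,
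averaged over the circles of radii between $2\varepsilon_j$ and
$3\varepsilon_j$, gives $|(z-a_j)\tilde g|\lesssim n_j$ on $D_j$.
Therefore
\[ c_j:=|r_j|e^{-|a_j|^2/2}+\int_{D_j}|g_a|e^{-|z|^2/2}dV
\lesssim n_j\ell_j^{-1/2}, \]
and $\sum(1+|a_j|)c_j\lesssim1$ by \eqref{capacity}.

Let $P_0$ be the classical Fock projection, with kernel
$K^0_b(z)=\pi^{-1}e^{z\bar b}$. Note that
$\|K^0_b\|_*\lesssim(1+|b|)e^{|b|^2/2}$. The functions
$p_j(z):=r_je^{(z-a_j)\bar a_j}/(z-a_j)$ satisfy
\[ |p_j(z)|e^{-|z|^2/2}\le c_j\,\frac{e^{-|z-a_j|^2/2}}{|z-a_j|}, \]
and integration in polar coordinates about $a_j$ shows that
$P_0p_j=0$. The function $g_a-\sum p_j$ is entire, and its product
with $e^{-|z|^2/2}$ is in $L^1+L^2$. It is thus $O(e^{|z|^2/2})$ and
is reproduced by $P_0$, so that $g_a=P_0g_a+\sum p_j$. Also,
\[ P_0(\omega g_a)(z)=\langle g_a,K_z^0\rangle_\cM=K_a^0(z)/\nu(a). \]
Consequently,
\[ g_a=\frac{K^0_a}{\nu(a)}+P_0\big((1-\omega)g_a\big)+\sum_jp_j . \]
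In the norm $\|\cdot\|_*$, the first term is bounded by
Lemma~\ref{large}, and the other two are
$\lesssim\sum(1+|a_j|)c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~E]
We return to the notation of Section~2. By \eqref{basic}, the symbol
$z$ satisfies condition (ii) of Theorem~A. For this symbol,
\eqref{identities} shows that $P$ and $Y^*$ preserve
$\{u\in L^2:zu\in L^2\}$ and that $zPu=P(zu)-PY^*u$. Writing
$K_a=Pu$ with $u$ of compact support, we conclude that
$z^2K_a\in L^2$. So $f$ is in $\cT(\phi)$.

By \eqref{basic} and Sobolev's inequality,
$\|w\|_{L^3}\lesssim\|D^*w\|$. Therefore, for $a\notin\{a_j\}$,
\[ (\mo f)(a)=\sup_w\frac{|\langle\overline{f'}K_a,w\rangle|}
{\|K_a\|\,\|D^*w\|}\lesssim\|g_a\|_*\lesssim1 . \]
Fatou's lemma extends this bound to the points $a_j$, and the bound
for $|f'|/\beta$ follows.

Finally, let $T$ be a unit square with center $b$. Let $\chi$ be the
product of a fixed bump function translated to $T$ and the function
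that equals
\[ \min\Big(1,\ \frac{\log^+(|z-a_j|/\varepsilon)}
{\log(1/(2N\varepsilon))}\Big) \]
on the cell of $a_j$. Then $\|\chi\|\simeq1$ and
$\|\nabla\chi\|^2\lesssim1+N^2/\ell\lesssim1$. The Lipschitz function
$w=\chi e^{i\operatorname{Im}(z\bar b)}F/|F|$ vanishes on every $D_j$
and satisfies $|D^*w|=|\partial\chi-\frac12\overline{(z-b)}\chi|$.
Thus $\|D^*w\|\lesssim1$, whereas $\|f'w\|\to\infty$ as $b\to\infty$.
By Theorem~A, $H_{\bar f}$ is unbounded.
\end{proof}

\section{An obstruction in two variables}

It is natural to ask whether a suitable metric gives Theorem~A in
higher dimensions. For a domain $\Omega$ in $\C^2$ and any positive
function $\beta$ on $\Omega\times(\C^2\setminus\{0\})$, set
\[ \|f\|_\beta:=\sup_{x,\xi}\frac{|df(x)\xi|}{\beta(x,\xi)} . \]
The answer is negative if uniform constants are required, even for
unweighted Bergman spaces.

\begin{thF}
For every $C>0$ there is a bounded pseudoconvex domain in $\C^2$ on
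which no $\beta$ satisfies
$C^{-1}\|f\|_\beta\le\|H_{\bar f}\|\le C\|f\|_\beta$ for all bounded
holomorphic functions $f$.
\end{thF}

\begin{proof}
We use sums of square roots, in the manner of Wermer \cite{We}.
Choose distinct points $a_1,\dots,a_n$ in $\D$ such that every point
of $\D$ is within distance $\eta$ of one of them. Let $d(z)$ be the
product, over all ordered pairs of different choices of signs, of the
differences of the sums $\sum_j\pm\sqrt{z-a_j}$. This is a polynomial
that vanishes at each $a_j$. It is nonzero because every factor has a
branch point. The set
\[ X:=\{(z,s)\in\D\times\C^n:\ d(z)\ne0,\ s_j^2=z-a_j\text{ for all }j\} \]
is a connected unbranched covering of $\D\setminus\{d=0\}$. All
factors of $d$ are bounded on $\D$, so each has modulus at least
$2c|d|$ for some $c>0$. The map
\[ (z,s,t)\mapsto\Big(z,\ \sum_js_j+ct\,d(z)\Big) \]
is therefore injective on the Stein manifold $X\times\D$, and its
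image is a bounded pseudoconvex domain. After multiplication by the
Jacobian, we may work on $X\times\D$ with the measure $dV(z)\,dV(t)$.

If $h$ is holomorphic and square integrable, then its sum over the
sheets extends holomorphically to $\D^2$. It follows that $\bar z$ is
orthogonal to $h$. Hence $H_{\bar z}1=\bar z$ and
$\|H_{\bar z}\|\ge1/\sqrt2$. On the other hand,
$\|H_{\bar s_j}\|\le\sup|s_j|\le\sqrt2$. Since $dz=2s_j\,ds_j$ and
$\min_j|s_j|\le\sqrt\eta$ at every point, a function $\beta$ with the
stated property would give
\[ \frac1{\sqrt2}\le C\|z\|_\beta\le2C\sqrt\eta\,\max_j\|s_j\|_\beta
\le2\sqrt{2\eta}\,C^2 . \]
This is false when $\eta$ is small.
\end{proof}

Theorem~F concerns uniformity of the constants. It does not exclude
Bloch criteria for particular classes of weights in several
variables, such as those of \cite{SY} and \cite{LWZ}.

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of
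Hardy for domains in $\mathbb R^n$}, J. London Math. Soc. (2)
\textbf{34} (1986), 274--290.

\bibitem{AFJP} J. Arazy, S. D. Fisher, S. Janson, and J. Peetre,
\emph{An identity for reproducing kernels in a planar domain and
Hilbert--Schmidt Hankel operators}, J. Reine Angew. Math.
\textbf{406} (1990), 179--199.

\bibitem{AFP1} J. Arazy, S. D. Fisher, and J. Peetre, \emph{Hankel
operators on weighted Bergman spaces}, Amer. J. Math. \textbf{110}
(1988), 989--1053.

\bibitem{AFP2} J. Arazy, S. D. Fisher, and J. Peetre, \emph{Hankel
operators on planar domains}, Constr. Approx. \textbf{6} (1990),
113--138.

\bibitem{Ax} S. Axler, \emph{The Bergman space, the Bloch space, and
commutators of multiplication operators}, Duke Math. J. \textbf{53}
(1986), 315--332.

\bibitem{BF} C. Bandle and M. Flucher, \emph{Harmonic radius and
concentration of energy; hyperbolic radius and Liouville's
equations}, SIAM Rev. \textbf{38} (1996), 191--238.

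\bibitem{BEMN} M. Bourass, O. El-Fallah, I. Marrhich, and H. Naqos,
\emph{On singular values of Hankel operators on Bergman spaces},
arXiv:2102.01743.

\bibitem{Ch} M. Christ, \emph{On the $\db$ equation in weighted $L^2$
norms in $\C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{CRW} R. R. Coifman, R. Rochberg, and G. Weiss,
\emph{Factorization theorems for Hardy spaces in several variables},
Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{CO} O. Constantin and J. Ortega-Cerd\`a, \emph{Some spectral
properties of the canonical solution operator to $\db$ on weighted
Fock spaces}, J. Math. Anal. Appl. \textbf{377} (2011), 353--361.

\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull.
Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the
Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc.,
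Providence, RI, 1969.

\bibitem{HH} F. Haslinger and B. Helffer, \emph{Compactness of the
solution operator to $\db$ in weighted $L^2$-spaces}, J. Funct. Anal.
\textbf{243} (2007), 679--697.

\bibitem{He} J. Hersch, \emph{Transplantation harmonique,
transplantation par modules, et th\'eor\`emes isop\'erim\'etriques},
Comment. Math. Helv. \textbf{44} (1969), 354--366.

\bibitem{HV} Z. Hu and J. A. Virtanen, \emph{IDA and Hankel operators
on Fock spaces}, arXiv:2111.04821.

\bibitem{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for
magnetic Dirichlet forms}, Oper. Theory Adv. Appl. \textbf{108}
(1999), 299--305.

\bibitem{LWZ} G. Liu, X. Wang, and Z. Zeng, \emph{Bergman kernels and
Hankel operators on weighted Fock spaces in several complex
variables}, arXiv:2609.26810.

\bibitem{MMO} N. Marco, X. Massaneda, and J. Ortega-Cerd\`a,
\emph{Interpolating and sampling sequences for entire functions},
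Geom. Funct. Anal. \textbf{13} (2003), 862--914.

\bibitem{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Pointwise
estimates for the Bergman kernel of the weighted Fock space}, J.
Geom. Anal. \textbf{19} (2009), 890--910.

\bibitem{Po} B. Poggi, \emph{Applications of the landscape function
for Schr\"odinger operators with singular potentials and irregular
magnetic fields}, arXiv:2107.14103.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering
theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18}
(1975), 27--59.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern
Mathematical Physics II}, Academic Press, New York, 1975.

\bibitem{SY} K. Seip and E. H. Youssfi, \emph{Hankel operators on
Fock spaces and related Bergman kernel estimates}, J. Geom. Anal.
\textbf{23} (2013), 170--201; arXiv:1011.2408.

\bibitem{Su} N. Suita, \emph{Capacities and kernels on Riemann
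surfaces}, Arch. Rational Mech. Anal. \textbf{46} (1972), 212--217.

\bibitem{We} J. Wermer, \emph{Polynomially convex hulls and
analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

\bibitem{ZWH} Z. Zeng, X. Wang, and Z. Hu, \emph{Bounded, compact and
Schatten class Hankel operators on Fock-type spaces},
arXiv:2311.15464.

\end{thebibliography}

\end{document}
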